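\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\sech}{\operatorname{sech}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{The extension problem for submanifolds of constant sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every germ of isometric immersion of $\Hy^n$ into $\R^{2n-1}$ extends to the geodesic ball of any prescribed radius around the given point. The same holds in every codimension, and in every space form of larger curvature, if the normal bundle is flat. Thus the higher dimensional Hilbert conjecture has no local counterpart. In the flat case, every germ extends to a complete submanifold with bounded second fundamental form. The proofs rest on the global solution of the Cauchy problem for the generalized sine-Gordon and wave equations with arbitrary smooth data. We derive it from the convexity of a potential and from a completeness theorem for the vectorial Ribaucour transformation.
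\end{abstract}

The main global question on isometric immersions between space forms is whether Hilbert's theorem holds in higher dimensions. Cartan showed that no open subset of $\Hy^n$ admits an isometric immersion into $\R^{2n-2}$, while local immersions into $\R^{2n-1}$ abound and have flat normal bundle. It is conjectured that the whole of $\Hy^n$ admits none. Moore \cite{mo} proved that such an immersion would carry global principal coordinates, and Nikolayevsky \cite{ni} ruled out the nontrivial quotients of $\Hy^n$. Brander \cite{br} posed the problem for flat normal bundle and arbitrary codimension. In that setting, Dajczer, Onti and Vlachos \cite{dov} proved that the second fundamental form would have to grow exponentially.

Geodesic balls of any radius can be immersed, by placing them deep in the cusp of the generalized pseudosphere. But then the second fundamental form at the center blows up with the radius. One might expect this to be necessary, so that a large ball would impose stronger and stronger restrictions on the immersion near its center. An estimate of that kind would be a natural route to the conjecture.

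In this paper we show that there is no restriction at all. \emph{Every germ of isometric immersion of $\Hy^n$ into $\R^{2n-1}$ is the germ at the center of an isometric immersion of the ball of radius $R$, for every $R$} (Theorem \ref{thm:hyp}). This includes $n=2$, where no germ extends to $R=\infty$. For flat submanifolds one can take $R=\infty$. For instance, every germ of flat $n$-dimensional submanifold of $\mathbb S^{2n-1}$ belongs to a complete one (Theorem \ref{thm:flat}). We do not settle the conjecture, because the neighborhood on which the germ is kept depends on $R$.

These results require global solutions of the integrability equations with large, rapidly varying data. For $n=2$ this is the classical theory of the sine-Gordon equation. For $n\geq3$ the equations are overdetermined. Local analytic solutions and solutions of finite type are discussed in \cite{fp}. Inverse scattering gives global solutions for rapidly decreasing data along a line, under a smallness or genericity assumption (see \cite{abt}, \cite{dote}). We prove that \emph{arbitrary} smooth data along a regular line determine a unique solution on all of $\R^n$ (Theorem \ref{thm:cauchy}).

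The solution is obtained as a limit of Ribaucour transforms. This transformation was developed for submanifolds of constant curvature in \cite{dt} and interpreted as a dressing action in \cite{bdpt}. Guimar\~aes and Tojeiro \cite{gt} introduced its vectorial version, the $L$-transformation, and gave algebraic formulae for the vertices of the resulting Bianchi cubes. We show that these vertices approximate every solution, with all derivatives, on compact sets (Theorem \ref{thm:dense}). The closest earlier statement we know is Ganzha's theorem \cite{ga} on the finite jets of triply orthogonal systems.

Some of our tools are adapted from elsewhere. The potential of Section 2 plays the role of the logarithm of the $\tau$-function of soliton theory. Lemma \ref{le:span} is a version, on a compact interval, of the completeness of squared eigenfunctions (cf.\ \cite{ka}). The proof of Theorem \ref{thm:flat} uses an interaction estimate in the style of Glimm \cite{gl}.

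\section{Preliminaries}

In this section we write the integrability equations and the Ribaucour transformation in a form that covers all our cases at once. Throughout, $n\geq2$ and
$$
c<\tilde c,\ \ p\geq n-1,\qquad\mbox{or}\qquad c=\tilde c\geq0,\ \ p\geq n.
$$
In a formula, the letters $i,j,k$ stand for distinct indices in $\{1,\dots,n\}$ unless otherwise stated.

\subsection{The integrability equations}

Set $\kappa=\tilde c-c$ and endow $E=\R^{p+1}$ with the form
$$
\<b,b^*\>=\kappa\, b^0b^{*0}+\sum_{r=1}^pb^rb^{*r},
$$
which is degenerate if $\kappa=0$. Let $\mathcal V$ be the manifold of orthonormal $n$-tuples $V=(V_1,\dots,V_n)$ in $E$, and write $v_i=V_i^0$. By a \emph{solution} we mean a smooth map $V$ from an open subset of $\R^n$ into $\mathcal V$, together with smooth functions $h_{ij}$, such that
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
i)\ \partial_jV_i=h_{ji}V_j,\qquad ii)\ \partial_kh_{ij}=h_{ik}h_{kj},\\[1ex]
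iii)\ \partial_ih_{ij}+\partial_jh_{ji}+\sum_kh_{ki}h_{kj}+cv_iv_j=0.
\end{array}\right.
\end{equation}
A solution is \emph{entire} if it is defined on $\R^n$. The next result is well known (see \cite[Propositions 1 and 2]{gt}).

\begin{proposition}\label{prop:basic}
Let $f\colon M^n(c)\to\Q^{n+p}(\tilde c)$ be an isometric immersion with flat normal bundle. If $c=\tilde c$, assume that its index of relative nullity vanishes. Then there exist, around each point, coordinates $u_i$, a parallel orthonormal normal frame $\xi_r$ and a solution with $v_i>0$ such that $\alpha_f(\partial_i,\partial_j)=0$,
$$
ds^2=\sum_iv_i^2du_i^2\qquad\mbox{and}\qquad\alpha_f(\partial_i,\partial_i)=v_i\sum_{r=1}^pV_i^r\xi_r.
$$
Conversely, a solution with $v_i>0$ on a simply connected domain comes from such an immersion, which is unique up to congruence.
\end{proposition}

If $c<\tilde c$ and $p=n-1$, the normal bundle is automatically flat (see \cite{mo}), and $\kappa\sum_iv_i^2=1$. A solution is allowed to have zeros of the $v_i$. They are singular points of the corresponding map $f$.

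An entire solution always exists, namely the \emph{trivial} one, with $h=0$ and $V$ constant with $v_2=\dots=v_n=0$.

\subsection{The Ribaucour transformation}

Given a solution and $\mu\in\R$, consider the linear system for $\psi=(\gamma,b)\in\R^n\oplus E$
$$
\mathcal R_\mu=\left\{\begin{array}{l}
\partial_ib=\gamma_iV_i,\qquad\partial_i\gamma_j=h_{ji}\gamma_i,\\[1ex]
\partial_i\gamma_i=-\sum_jh_{ji}\gamma_j+\mu B_i-cv_ib^0,\qquad\mbox{where }B_i=\<V_i,b\>.
\end{array}\right.
$$
Its compatibility conditions are exactly (\ref{eq:sys}), and it preserves the bilinear form
$$
Q_\mu(\psi,\psi^*)=\sum_i\gamma_i\gamma_i^*+c\,b^0b^{*0}-\mu\<b,b^*\>.
$$
It is the linear system of \cite{gt} for the scalar $L=1/(1+\mu)$, with $\varphi=b^0$ and $\beta^r=-b^r$.

Fix an open interval $J$ of positive numbers $\mu$, such that $\mu\kappa>c$ if $\kappa>0$. For $\mu\in J$, the form $Q_\mu$ has at least two positive and two negative squares. It is nondegenerate unless $c=\tilde c=0$, in which case its kernel is spanned by a constant solution.

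We call a solution $\psi$ of $\mathcal R_\mu$ \emph{null} if $Q_\mu(\psi,\psi)=0$ and $\psi\notin\ker Q_\mu$. For a null solution, $D=\frac12\<b,b\>$ vanishes nowhere. Indeed, $D=0$ gives $b^r=0$ for $r\geq1$, $\kappa b^0=0$ and $|\gamma|^2+c(b^0)^2=0$, whence $\psi\in\ker Q_\mu$.

\begin{lemma}\label{le:rib}
Let $\psi$ be a null solution of $\mathcal R_\mu$, $\mu\in J$, for an entire solution $(V,h)$. Then
\begin{equation}\label{eq:rib}
\tilde V_i=V_i-B_ib/D,\qquad\tilde h_{ij}=h_{ij}-\gamma_iB_j/D
\end{equation}
is an entire solution. If $\psi^*$ solves $\mathcal R_\nu$ and the function $\Omega$ satisfies
$$
d\Omega=\sum_iB_i\gamma_i^*du_i\qquad\mbox{and}\qquad(\mu-\nu)\Omega=Q_\nu(\psi,\psi^*),
$$
then $\tilde\psi=\psi^*-(\Omega/D)\psi$ solves the system $\mathcal R_\nu$ of $(\tilde V,\tilde h)$.
\end{lemma}

\proof We have $\partial_iD=\gamma_iB_i$, $\partial_jB_i=h_{ji}B_j$ and $\partial_iQ_\nu(\psi,\psi^*)=(\mu-\nu)B_i\gamma_i^*$. In particular, the form $\sum_iB_i\gamma_i^*du_i$ is closed. The equations for $\partial_i\tilde b$ and $\partial_i\tilde\gamma_j$ follow from $\partial_i(\Omega/D)=B_i\tilde\gamma_i/D$. The two sides of the equation for $\partial_i\tilde\gamma_i$ differ by
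$$
(B_i/D)\big(Q_\nu(\psi,\tilde\psi)+(\mu-\nu)\Omega\big),
$$
and this vanishes because $Q_\nu(\psi,\psi)=2(\mu-\nu)D$.

For $\nu\neq\mu$, the map $\psi^*\mapsto\tilde\psi$ is the $Q_\nu$-reflection in $\psi$. Hence the new system $\mathcal R_\nu$ has solutions with arbitrary initial values. Since $\tilde V$ is a reflection of $V$, it is orthonormal, and so (\ref{eq:sys}) holds.\qed

A \emph{chain} over $(V,h)$ is the result of finitely many transformations (\ref{eq:rib}) with parameters in $J$.

\section{The Cauchy problem}

In this section we state the existence theorem and prove the estimates on which it rests.

The linear forms $u_i$ and $u_i\pm u_j$, $i<j$, will be called \emph{roots}. Fix $T\in\R^n$ that is \emph{regular}, that is, $\alpha(T)\neq0$ for every root $\alpha$. Set
$$
\sigma_\alpha(u)=\alpha(u)/\alpha(T),\qquad D_M=\{u\in\R^n:|\sigma_\alpha(u)|\leq M\mbox{ for all }\alpha\}.
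$$
The \emph{Cauchy data} of a solution are the restrictions to the line $t\mapsto tT$ of $V$ and of the skew-symmetric matrix $\omega_{ij}=T_jh_{ij}-T_ih_{ji}$.

\begin{theorem}\label{thm:cauchy}
Every smooth map $(V,\omega)\colon\R\to\mathcal V\times\mathfrak{so}(n)$ is the Cauchy data of a unique entire solution. A solution defined on a neighborhood of $D_M$ is determined on $D_M$ by its Cauchy data on $[-M,M]$.
\end{theorem}

The proof will be completed in Section 3. We first put (\ref{eq:sys}) into characteristic form. The vector $N_i=\partial_iV_i+\sum_jh_{ij}V_j$ is orthogonal to $V_1,\dots,V_n$. By $i)$ and $ii)$,
$$
\partial_jN_i=h_{ij}N_j+\Big(\partial_jh_{ij}+\partial_ih_{ji}+\sum_kh_{ik}h_{jk}\Big)V_j,
$$
and taking the inner product with $V_j$ gives
\begin{equation}\label{eq:iv}
\partial_jh_{ij}+\partial_ih_{ji}+\sum_kh_{ik}h_{jk}+\<N_i,N_j\>=0.
\end{equation}
Set $s_{ij}=(h_{ij}+h_{ji})/2$ and $a_{ij}=(h_{ij}-h_{ji})/2$. To $s_{ij}$ we attach the root $u_i-u_j$, to $a_{ij}$ the root $u_i+u_j$, and to $V_i$ and $N_i$ the root $u_i$. If $w\in\R^n$ lies in the kernel of the root attached to the quantity being differentiated, then (\ref{eq:sys}) and (\ref{eq:iv}) yield
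\begin{equation}\label{eq:char}
\begin{aligned}
\partial_ws_{ij}&=\sum_k\big((w_k-w_i)s_{ik}s_{jk}-(w_k+w_i)a_{ik}a_{jk}\big)-\tfrac{w_i}2\big(\<N_i,N_j\>+cv_iv_j\big),\\
\partial_wa_{ij}&=\sum_k\big((w_i+w_k)a_{ik}s_{jk}+(w_i-w_k)s_{ik}a_{jk}\big)+\tfrac{w_i}2\big(\<N_i,N_j\>-cv_iv_j\big),\\
\partial_wV_i&=\sum_jw_jh_{ji}V_j,\qquad\partial_wN_i=\sum_jw_j\big(h_{ij}N_j-\<N_i,N_j\>V_j\big).
\end{aligned}
\end{equation}
Write $y=(s,a,V,N)$, and abbreviate (\ref{eq:char}) as $\partial_wy_\nu=P_\nu(y)(w)$. Along the line we have
\begin{equation}\label{eq:Vdot}
\dot V_i=\sum_j(T_jh_{ji}-T_ih_{ij})V_j+T_iN_i.
\end{equation}
Since $T$ is regular, $(V,\dot V,\omega)$ determines $y$ there.

The segment from $\sigma_\alpha(u)T$ to $u$ will be called the \emph{$\alpha$-segment} of $u$. It is parallel to $\ker\alpha$ and lies in $D_M$ if $u$ does. If $d(u)$ denotes the distance from $u$ to the line, the segment has length at most $Cd(u)$, and $d$ increases linearly along it from $0$ to $d(u)$. Integrating (\ref{eq:char}) along these segments therefore leads to Gronwall inequalities for suprema over the sets $D_M\cap\{d\leq r\}$.

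\begin{proposition}\label{prop:apriori}
For each $M$ there is $M'$ with the following property. If a family of entire solutions has $y$ uniformly bounded on $[-M',M']T$, then it has $y$ uniformly bounded on $D_M$.
\end{proposition}

\proof Let $q_\alpha$ be $|s_{ij}|$, $|a_{ij}|$ or $(\<N_i,N_i\>+|c|v_i^2)^{1/2}$, according as $\alpha$ is $u_i-u_j$, $u_i+u_j$ or $u_i$. By (\ref{eq:char}),
\begin{equation}\label{eq:dq}
|\partial_wq_\alpha|\leq C|w|\sum_{\beta\neq\alpha}q_\beta^2\qquad\mbox{for }w\in\ker\alpha.
\end{equation}
Set $c_0=0$ if $c\geq0$ and $c_0=2|c|/\kappa$ if $c<0$, and define
$$
H=\sum_{i<j}\big(s_{ij}^2(du_i-du_j)^2+a_{ij}^2(du_i+du_j)^2\big)+\frac12\sum_i\big(\<N_i,N_i\>+cv_i^2+c_0\big)du_i^2.
$$
Since $\kappa v_i^2\leq1$, we have $H=\sum_\alpha e_\alpha\,\alpha^2$ with $e_\alpha\geq q_\alpha^2/2$. The entries of $H$ are
$$
H_{ij}=-h_{ij}h_{ji},\qquad2H_{ii}=\sum_k(h_{ik}^2+h_{ki}^2)+\<N_i,N_i\>+cv_i^2+c_0.
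$$
By $ii)$, the derivative $\partial_kH_{ij}$ is symmetric in $i,j,k$. Moreover,
\begin{align*}
\partial_jH_{ii}={}&h_{ij}\Big(\partial_jh_{ij}+\sum_kh_{ik}h_{jk}+\<N_i,N_j\>\Big)\\
&+h_{ji}\Big(\partial_jh_{ji}+\sum_kh_{ki}h_{kj}+cv_iv_j\Big)=\partial_iH_{ij}
\end{align*}
by (\ref{eq:iv}) and $iii)$. Thus $H$ is the Hessian of a convex function $\Theta\geq0$ on $\R^n$ with $\Theta(0)=0$.

If $u\in D_m$, then $\alpha(mT+u)\,\alpha(mT-u)\geq0$ for every root, so that $H(mT+u,mT-u)\geq0$ at all points. Integrating over the parallelogram with vertices $\pm mT,\pm u$ gives
$$
\Theta(u)+\Theta(-u)\leq\Theta(mT)+\Theta(-mT).
$$
The right-hand side is bounded in terms of $y$ on $[-m,m]T$. Hence so is $\Theta$ on $D_m$, and by convexity so is $\nabla\Theta$ on $D_{m/2}$.

Now choose a basis of $\ker\alpha$ on whose vectors no other root vanishes. Join $\sigma_\alpha(u)T$ to $u\in D_M$ by $n-1$ segments in these directions. They lie in $D_{m/2}$ for some $m$ depending only on $M$ and $T$. On a segment with direction $w$, (\ref{eq:dq}) gives
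$$
|\partial_wq_\alpha|\leq C'H(w,w)=C'\partial_w^2\Theta.
$$
So the variation of $q_\alpha$ is controlled by $\nabla\Theta$, and all the $q_\alpha$ are bounded on $D_M$.

This bounds $y$ if $\kappa>0$. If $\kappa=0$, the remaining components $v_i$ and $N_i^0$ satisfy linear equations with bounded coefficients, and Gronwall's inequality applies.\qed

\begin{lemma}\label{le:stab}
Consider a sequence of solutions whose maps $y^\ell$ are uniformly bounded on $D_M$.
\begin{itemize}
\item[(i)] If the Cauchy data converge in $C^\infty([-M,M])$, then $y^\ell$ converges in $C^\infty(D_M)$. The limit depends only on the limit of the data.
\item[(ii)] If $y^\ell$ converges in $L^1$ on $[-M,M]T$ to the map $y$ of an entire solution, then $V^\ell\to V$ uniformly on $D_{M-1}$.
\end{itemize}
\end{lemma}

\proof $(i)$ Gronwall's inequality bounds the difference of two solutions on $D_M$ by a constant times their difference on the line. The derivative $\partial_T^my$ satisfies the differentiated equations, which are linear in it, with bounded coefficients and terms of lower order. By induction on $m$, these derivatives converge uniformly. All other derivatives are expressed through them by
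$$
\partial_wy_\nu=\sigma_\alpha(w)\partial_Ty_\nu+P_\nu(y)(w-\sigma_\alpha(w)T),\qquad w\in\R^n,
$$
where $\alpha$ is the root of $y_\nu$.

$(ii)$ Let $u\in D_{M-1}$. On the plane $(\tau,t)\mapsto\tau u+tT$, equations (\ref{eq:char}) are transport equations with speeds at most $M-1$. Hence the integral $I(\tau)$ of $|y^\ell-y|$ over $|t|\leq M-(M-1)\tau$ satisfies $I(\tau)\leq I(0)+C\int_0^\tau I$ for $0\leq\tau\leq1$. So $I(1)\to0$, uniformly in $u$. The maps $V^\ell$ are uniformly Lipschitz, and the claim follows.\qed

\section{A completeness theorem for the $L$-transformation}

In this section we show that chains approximate arbitrary Cauchy data, and we deduce Theorem \ref{thm:cauchy}.

Fix $I=[-M,M]$ and $m\geq1$. Let $\mathcal D$ be the Banach manifold of $C^m$ maps $x=(V,\omega)\colon I\to\mathcal V\times\mathfrak{so}(n)$. For every $x\in\mathcal D$, the restriction of $\mathcal R_\mu$ to the line makes sense:
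\begin{equation}\label{eq:ode}
\dot\gamma_i=\sum_j\omega_{ij}\gamma_j+T_i(\mu B_i-cv_ib^0),\qquad\dot b=\sum_iT_i\gamma_iV_i.
\end{equation}
Formula (\ref{eq:rib}) then defines a smooth operation on $\mathcal D$, for each null initial value $\psi(0)$.

Let $\psi,\psi^*$ be solutions with the same parameter $\mu\in J$, such that $\psi$ is null and $Q_\mu$ vanishes on their span. Take $\Omega$ as in Lemma \ref{le:rib}, with $\Omega(0)=0$. Transform first by $\psi$ and then by
$$
\epsilon\psi^*-(\epsilon\Omega-1)\psi/D,
$$
which for small $\epsilon$ is a null solution of the transformed system. The result $x_\epsilon$ depends smoothly on $(x,\epsilon)$, and $x_0=x$.

Formula (\ref{eq:rib}) is unchanged if $\psi$ is multiplied by a nowhere vanishing function, and the second vector is proportional to $\psi+\epsilon D\psi^*+O(\epsilon^2)$. Differentiating at $\epsilon=0$, we find the variation
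\begin{equation}\label{eq:var}
\delta V_i=B_ib^*-B_i^*b,\qquad\delta h_{ij}=\gamma_i^*B_j-\gamma_iB_j^*,\qquad\delta\omega_{ij}=T_j\delta h_{ij}-T_i\delta h_{ji}.
\end{equation}

\begin{lemma}\label{le:span}
For each $x\in\mathcal D$, the vectors (\ref{eq:var}), with $\mu\in J$, span a dense subspace of $T_x\mathcal D$.
\end{lemma}

\proof Complete $V$ to a $C^m$ frame $V_1,\dots,V_{p+1}$ of $E$ whose remaining vectors span the orthogonal complement $V^\perp$. In this proof $k,l$ range from $1$ to $p+1$, we write $b=\sum_kb_kV_k$, and $T_k=0$ for $k>n$. A bivector $Z=\psi\wedge\psi^*$ has three blocks $Z^0,Z^1,Z^2$, graded by their degree in $b$, with
$$
Z^1_{ik}=\gamma_ib_k^*-\gamma_i^*b_k,\qquad Z^2_{kl}=b_kb_l^*-b_k^*b_l.
$$
The vector (\ref{eq:var}) is $\Lambda Z$, where $\Lambda$ is given by
$$
\delta V_i=\sum_kZ^2_{ik}V_k,\qquad\delta\omega_{ij}=T_iZ^1_{ji}-T_jZ^1_{ij}.
$$
Note that $\Lambda$ maps the $C^m$ bivector fields onto $T_x\mathcal D$. System (\ref{eq:ode}) induces an equation $\mathcal L_\mu Z=0$ on bivectors. Here $\mathcal L_\mu$ is $d/dt$ plus a matrix of class $C^{m-1}$ that is affine in $\mu$.

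Let $\rho$ be a continuous functional on $T_x\mathcal D$ that annihilates the vectors (\ref{eq:var}). We must show that $\rho=0$.

The admissible products $\psi\wedge\psi^*$ span all bivectors. To see this, take $(e_1\pm f_1)\wedge(e_2\pm f_2)$, where $e_1,e_2$ are positive and $f_1,f_2$ negative orthonormal vectors. If $Q_\mu$ has a kernel, take also the products of $e_1\pm f_1$ with it. Hence $\rho\circ\Lambda$ vanishes on $\ker\mathcal L_\mu$ for $\mu\in J$, and by analyticity for all $\mu\in\mathbb C$. Since $\mathcal L_\mu\colon C^m\to C^{m-1}$ is onto, there is a functional $Y_\mu$ on $C^{m-1}$, entire in $\mu$, such that
\begin{equation}\label{eq:Y}
Y_\mu\circ\mathcal L_\mu=\rho\circ\Lambda.
\end{equation}

Put $\mu=\lambda^2$ and replace $b$ by $\lambda b$. The operator becomes
$$
\frac d{dt}-\lambda A-A_0(t)-\lambda^{-1}A_1(t),
$$
where $A$ is induced by the constant symmetric map $(\gamma_i,b_i)\mapsto T_i(b_i,\gamma_i)$, extended by zero on $V^\perp$. As $T$ is regular, $\ker A$ consists of the components $Z^1_{ii}$ and the block $\wedge^2V^\perp$. Thus $\Lambda$ vanishes on $\ker A$. In the new variables, the right-hand side of (\ref{eq:Y}) contains only the powers $\lambda^{-1}$ and $\lambda^{-2}$. The functional becomes
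$$
\hat Y=Y_\mu^0+\lambda^{-1}Y_\mu^1+\lambda^{-2}Y_\mu^2,
$$
where the superscript indicates the block on which it acts.

We claim that $\hat Y$ grows at most polynomially as $\lambda\to\infty$. It suffices to find, for $|\lambda|\geq1$ and each right-hand side $F$, a solution of the inhomogeneous equation with $\|Z\|_\infty\leq C\|F\|_\infty$. Indeed, the equation then gives $\|Z\|_{C^m}\leq C|\lambda|^m\|F\|_{C^{m-1}}$.

If $\operatorname{Re}\lambda$ is bounded, solve with $Z(-M)=0$ and use Gronwall's inequality. If $|\operatorname{Re}\lambda|$ is large, write $Z=Z'+Z''$ with $Z'\in\operatorname{im}A$ and $Z''\in\ker A$. Require $Z''(-M)=0$. Require each eigencomponent of $Z'$ to vanish at the endpoint from which its exponential factor decays. Then
$$
\|Z'\|_\infty\leq C|\operatorname{Re}\lambda|^{-1}(\|Z\|_\infty+\|F\|_\infty),\qquad\|Z''\|_\infty\leq C(\|Z'\|_\infty+\|F\|_\infty).
$$
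This gives the bound. It also gives uniqueness, and hence existence, for this linear boundary value problem. The claim follows.

So $\hat Y=\sum_d\lambda^d\hat Y_d$ is a Laurent polynomial. Suppose that its top degree is $d\geq-1$. The coefficient of $\lambda^{d+1}$ in (\ref{eq:Y}) gives $\hat Y_d\circ A=0$. The coefficient of $\lambda^d$, applied to maps $Z$ with values in $\ker A$, gives
$$
\hat Y_d(\dot Z-\pi A_0Z)=0,
$$
where $\pi$ is the projection onto $\ker A$ along $\operatorname{im}A$. The operator $d/dt-\pi A_0$ is onto, so $\hat Y_d=0$, a contradiction.

Therefore $Y^0=Y^1=0$ and $Y^2$ is independent of $\mu$. Equation (\ref{eq:Y}) now reads
$$
Y^2\big(\dot Z^2-A_0Z^2-(T_kZ^1_{kl}-T_lZ^1_{lk})_{kl}\big)=\rho(\Lambda Z).
$$
Take $Z^2=0$, $Z^1_{ij}=T_i\phi$ and $Z^1_{ji}=T_j\phi$, or take only $Z^1_{il}$ nonzero, with $l>n$. In both cases $\Lambda Z=0$. Since $T_i^2\neq T_j^2$ and $T_i\neq0$, the functional $Y^2$ vanishes on all components outside $\wedge^2V^\perp$. Finally, take $Z^1=0$ and $Z^2$ with values in $\wedge^2V^\perp$. The same surjectivity as before gives $Y^2=0$. Hence $\rho\circ\Lambda=0$, and $\rho=0$.\qed

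\begin{proposition}\label{prop:line}
The Cauchy data of the chains over any entire solution are dense in $\mathcal D$.
\end{proposition}

\proof Let $\mathcal K$ be their closure. By continuity, it is invariant under the operations $x\mapsto x_\epsilon$. By composing them, we see that every vector in the span of (\ref{eq:var}) at a point of $\mathcal K$ is the velocity of a curve in $\mathcal K$.

We show that $\mathcal K$ is open. Work in a chart centered at a point of $\mathcal K$, and let $x$ be close to the origin. Apply Ekeland's principle \cite{ek} to the distance from $x$, on the intersection of $\mathcal K$ with a closed ball of the chart. It gives $z\in\mathcal K$ with $\|z-x\|\leq\|x\|$ such that
$$
\|z'-x\|\geq\|z-x\|-\tfrac12\|z'-z\|
$$
for all $z'\in\mathcal K$ near $z$. Suppose that $\delta=\|z-x\|>0$. By Lemma \ref{le:span}, there is a curve $z'=z+\epsilon W+o(\epsilon)$ in $\mathcal K$ with $\|W-(x-z)\|\leq\delta/4$. The inequality then gives $\frac34\delta\leq\frac58\delta$, which is absurd. So $x=z\in\mathcal K$.

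Thus $\mathcal K$ is a union of components of $\mathcal D$, and these correspond to the components of $\mathcal V$. Either $\mathcal V$ is connected, or it has two components, which are exchanged by the reflection in (\ref{eq:rib}). Hence $\mathcal K=\mathcal D$.\qed

\noindent{\it Proof of Theorem \ref{thm:cauchy}: } By Proposition \ref{prop:line}, there are chains over the trivial solution, indexed by $\ell$, whose data are within $1/\ell$ of the given ones in $C^\ell([-\ell,\ell])$. They are entire. By Proposition \ref{prop:apriori}, they are uniformly bounded on each $D_M$. By Lemma \ref{le:stab}$(i)$, they converge in $C^\infty_{loc}(\R^n)$ to a solution with the given data. The uniqueness assertions follow from the same lemma.\qed

\subsection{The Bianchi cube}

Given an entire solution, let $\psi_a=(\gamma^a,b_a)$, $1\leq a\leq\ell$, be null solutions of $\mathcal R_{\mu_a}$ with distinct $\mu_a\in J$. Set $B_i^a=\<V_i,b_a\>$ and
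$$
\Omega_{aa}=\tfrac12\<b_a,b_a\>,\qquad\Omega_{ae}=\frac{Q_{\mu_e}(\psi_a,\psi_e)}{\mu_a-\mu_e}\quad(a\neq e).
$$
Define
\begin{equation}\label{eq:cube}
\tilde V_i=V_i-\sum_{a,e}b_a(\Omega^{-1})_{ae}B_i^e,\qquad\tilde h_{ij}=h_{ij}-\sum_{a,e}\gamma_i^a(\Omega^{-1})_{ae}B_j^e.
\end{equation}
Up to normalization, this is the formula of \cite{gt} for an $L$-transform with diagonal $L$, that is, for the last vertex of a Bianchi cube.

\begin{theorem}\label{thm:dense}
The matrix $\Omega$ is invertible everywhere, and (\ref{eq:cube}) is an entire solution. Starting from any one entire solution, the solutions (\ref{eq:cube}) are dense in $C^\infty_{loc}(\R^n)$ among all entire solutions. They also approximate any local solution on a neighborhood of any point of its domain.
\end{theorem}

\proof Transform by $\psi_1$, and carry along the other $\psi_a$ by Lemma \ref{le:rib}. They remain null, because they undergo $Q_{\mu_a}$-reflections. Using $\Omega_{1a}+\Omega_{a1}=\<b_1,b_a\>$, one finds that the new data are
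$$
\psi_e-\psi_1\frac{\Omega_{1e}}{\Omega_{11}},\qquad B_i^a-\frac{\Omega_{a1}}{\Omega_{11}}B_i^1,\qquad\Omega_{ae}-\frac{\Omega_{a1}\Omega_{1e}}{\Omega_{11}}.
$$
Together with (\ref{eq:rib}), this is one step of Gaussian elimination in (\ref{eq:cube}). By induction, all pivots are positive, and the solutions (\ref{eq:cube}) are exactly the chains with distinct parameters.

Every chain is a limit of these, since a null vector of $Q_\mu$ is a limit of null vectors of $Q_{\mu'}$ as $\mu'\to\mu$. Density now follows as in the proof of Theorem \ref{thm:cauchy}. For a local solution, first extend its Cauchy data from a short segment to the whole line and apply that theorem.\qed

\section{The extension theorems}

By Theorem \ref{thm:cauchy}, every germ of solution extends to $\R^n$. To extend an immersion, we must also keep the $v_i$ positive. In this section we show how to do so.

\subsection{Flat submanifolds}

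\begin{theorem}\label{thm:flat}
Let $f\colon U\subset\R^n\to\Q^{n+p}(\tilde c)$, $\tilde c\geq0$, be an isometric immersion with flat normal bundle, and with vanishing index of relative nullity if $\tilde c=0$. Then each point of $U$ has a neighborhood on which $f$ coincides with an isometric immersion of the whole of $\R^n$ with flat normal bundle and bounded second fundamental form.
\end{theorem}

\proof Let $(V,\omega)$ be the Cauchy data of $f$ at the point, taken as the origin. Choose a smooth function $\phi$ with $0\leq\phi'\leq1$, such that $\phi(t)=t$ for $|t|\leq\eta$ and $\phi'(t)=0$ for $|t|\geq2\eta$. The entire solution with data $(V\circ\phi,\,\phi'\,\omega\circ\phi)$ agrees with that of $f$ near the origin. On the line, its functions $q_\alpha$ have $L^1$-norm $O(\eta)$.

Let $m_\alpha(\tau)$ be the supremum of $q_\alpha$ on $D_M\cap\{d\leq r\}\cap\{\alpha=\tau\}$, and zero if this set is empty. Let $G(r)=\sum_\alpha\|m_\alpha\|_{L^1}$.

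Since $c=0$, equations (\ref{eq:char}) bound $|\partial_wq_\alpha|$, for $w\in\ker\alpha$, by a sum of terms $|\beta(w)|q_\beta q_\delta$, where $\beta,\delta$ are roots with $\alpha=\pm\beta\pm\delta$. Integrate along the $\alpha$-segment, using $\beta$ as the variable. This gives
$$
m_\alpha(\tau)\leq q_\alpha\big(\tau T/\alpha(T)\big)+C\sum\int m_\beta(t)\,m_\delta(\pm\tau\pm t)\,dt.
$$
Hence $G(r)\leq C_1\eta+CG(r)^2$, with constants independent of $M$ and $r$. The function $G$ is continuous and $G(0)\leq C_1\eta$. So $G\leq2C_1\eta$ if $\eta$ is small.

In the equation for $V_i$ we have $w_i=0$, and thus $|w_j|=|(u_i\pm u_j)(w)|$. The same integration shows that $V_i$ varies by at most $C\eta\sup_{D_M}|V|$ along a $u_i$-segment, where $|\cdot|$ is any fixed norm on $E$. On the line, $V=V(0)+O(\eta)$. Therefore $V=V(0)+O(\eta)$ on all of $\R^n$.

For small $\eta$, the $v_i$ are bounded below by a positive constant. So the flat metric $\sum v_i^2du_i^2$ is complete, and the principal normals, whose lengths are at most $1/v_i$, are bounded. The statement follows from Proposition \ref{prop:basic}.\qed

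\subsection{Thin waves}

In this subsection $p=n-1$, $c=-1$ and $\tilde c=0$. Then $N_i=0$, and $v=(v_1,\dots,v_n)$ is a unit vector. For $j\geq2$, denote by $R_j(\theta)$ the rotation that acts on the entries of index $1$ and $j$ of an $n$-tuple by
$$
(z_1,z_j)\mapsto(z_1\cos\theta-z_j\sin\theta,\ z_1\sin\theta+z_j\cos\theta).
$$
The next lemma allows us to rotate a solution through a large angle inside a thin slab, at almost no cost elsewhere.

\begin{lemma}\label{le:wave}
Let $(V,h)$ be an entire solution, let $K\subset\R^n$ be compact, and let $\theta\in C_c^\infty((-1,1))$. Then there are entire solutions $(V^\epsilon,h^\epsilon)$ such that, as $\epsilon\to0$,
$$
V^\epsilon=R_j(\vartheta)V+O(\epsilon)\quad\mbox{uniformly on }K,\qquad\mbox{where }\vartheta=\theta\big((u_1-u_j)/\epsilon\big).
$$
\end{lemma}

\proof Set $\alpha=u_1-u_j$ and $g=\partial_1\vartheta=-\partial_j\vartheta$. Let $\chi$ be the characteristic function of the slab $|\alpha|\leq\epsilon$, so that $g=O(\chi/\epsilon)$.

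We first define an approximate solution $(\bar V,\bar h)$. Apply $R_j(\vartheta)$ to the pair $(V_1,V_j)$, and to the pairs $(h_{1k},h_{jk})$ and $(h_{k1},h_{kj})$ for $k\neq1,j$. Add $g$ to $h_{1j}$ and to $h_{j1}$. Leave the other entries unchanged.

Each rotated pair $(z_1,z_j)$ satisfies, up to bounded terms,
$$
\partial_jz_1=gz_j,\qquad\partial_1z_j=gz_1,\qquad\partial_1z_1=-gz_j,\qquad\partial_jz_j=-gz_1.
$$
The first two relations cancel the unbounded terms in $i)$ and $ii)$. The last two cancel those in $iii)$ and (\ref{eq:iv}) for the indices $(1,k)$ and $(j,k)$. For the indices $(1,j)$, we use $\partial_1g+\partial_jg=0$. Outside the slab nothing has been changed. Thus $\bar y$ satisfies (\ref{eq:sys}) and (\ref{eq:iv}), and hence (\ref{eq:char}), with errors $O(\chi)$.

Next we choose the Cauchy line so that all other characteristics cross the slab in the same direction. Take $z\in\ker\alpha$ on which no other root vanishes, and a regular $T$ close to $-z$. Then $\sigma_\beta(z)<0$ for all $\beta\neq\alpha$. Hence there are $c_1>0$ and a closed convex cone $\Gamma\subset\ker\alpha$, with $z$ in its relative interior, such that
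$$
\sigma_\beta(w)\leq-c_1|w|\qquad\mbox{for all }w\in\Gamma,\ \beta\neq\alpha.
$$
Moving the origin far in the direction $-z$ does not change $\alpha$. After doing so, we may assume that, for some $M$, the set $K$ lies in the compact convex set
$$
\Sigma=\{\tau T+w\in D_M:\ \tau\in\R,\ w\in\Gamma\}.
$$
This set contains all the segments of its points. Along the $\alpha$-segments, $\tau=\sigma_\alpha$ is constant. Along the $\beta$-segments with $\beta\neq\alpha$, it increases, and the element of length is at most $C\,d\tau$.

On the line, prescribe $h^\epsilon=\bar h$, and define $V^\epsilon$ by (\ref{eq:Vdot}) with $V^\epsilon=\bar V$ at $t=-M$. The coefficient matrix of (\ref{eq:Vdot}) is skew-symmetric, and $\bar V$ solves that equation up to $O(\chi)$. Hence $V^\epsilon-\bar V=O(\epsilon)$ on $[-M,M]T$. Theorem \ref{thm:cauchy} gives an entire solution with these data.

Let $Z(\tau)$ be the supremum, on $\Sigma\cap\{\sigma_\alpha\leq\tau\}$, of all components of $|y^\epsilon-\bar y|$ other than $s_{1j}$. The right-hand side of the equation for $s_{1j}$ does not involve $s_{1j}$. As long as $Z(\tau)\leq1$, integration along the $\alpha$-segments therefore gives, at the level $\tau$,
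$$
|s_{1j}^\epsilon-\bar s_{1j}|\leq C\big(Z(\tau)+\chi\big).
$$
The other equations are affine in $s_{1j}$, and $\bar s_{1j}=O(1+\chi/\epsilon)$. Integrating them along their own segments, and regarding $\chi$ as a function of $\tau$, we get
$$
Z(\tau)\leq C\epsilon+C\int_{-M}^\tau(1+\chi/\epsilon)\,Z.
$$
The integral of $1+\chi/\epsilon$ is bounded independently of $\epsilon$, so $Z(\tau)\leq C'\epsilon$. Since $Z$ is continuous and $Z(-M)=0$, the assumption $Z\leq1$ holds up to $\tau=M$ for small $\epsilon$.\qed

\begin{proposition}\label{prop:center}
Let $v^*\in\R^n$ be a unit vector with positive entries, and let $R>0$. Then there exist an entire solution, a compact set $K$ and an interior point $u^*$ of $K$ such that:
\begin{itemize}
\item[(i)] $v(u^*)=v^*$, and all the $v_i$ are positive on $K$;
\item[(ii)] every curve in $K$ from $u^*$ to $\partial K$ has length at least $R$ in the metric $\sum_iv_i^2du_i^2$.
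\end{itemize}
\end{proposition}

\proof The functions
$$
\phi_j(v)=\arctan\Big(v_j\Big/\Big(v_1^2+\sum_{k>j}v_k^2\Big)^{1/2}\Big),\qquad2\leq j\leq n,
$$
are coordinates on the positive orthant of the unit sphere. Moreover, if $e_1=(1,0,\dots,0)$ and $0\leq\vartheta_j<\pi/2$, then
\begin{equation}\label{eq:angles}
\phi_j\big(R_n(\vartheta_n)\cdots R_2(\vartheta_2)e_1\big)=\vartheta_j.
\end{equation}
Fix $\bar\theta<\pi/2$ larger than all the $\phi_j(v^*)$. Fix $\theta\in C_c^\infty((-1,1))$ with $0\leq\theta\leq\bar\theta=\theta(0)$, and put $\lambda=\frac12\cos^n\bar\theta$. These choices do not depend on $R$.

We start from the generalized pseudosphere. With $t=u_1+t_0$, it is the entire solution with
$$
v_1^\circ=\tanh t,\qquad v_j^\circ=\frac{\sech t}{\sqrt{n-1}},\qquad h_{1j}=-v_j^\circ\qquad(j\geq2),
$$
and all other $h_{ij}$ equal to zero. The frame $V^\circ$ depends only on $t$ and is obtained by integrating $i)$. On $t>0$, the metric $g^\circ$ is that of a horoball of $\Hy^n$, and $\log\cosh t$ is the distance to its boundary.

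Let $K$ be the closed $g^\circ$-ball of radius $1+2R/\lambda$ around the origin. Given $\delta>0$, take $t_0$ so large that $K$ is compact and $0<v_j^\circ\leq\delta v_1^\circ$ on $K$ for $j\geq2$. We require $\delta\leq\lambda/n$, and we impose one more condition on $\delta$ below, depending only on $v^*$ and $\bar\theta$.

Apply Lemma \ref{le:wave} for $j=2,\dots,n$ in turn, choosing each width $\epsilon_j$ after the previous solution has been fixed. We obtain an entire solution whose vector $v$ is as close as we wish, uniformly on $K$, to
$$
\hat v=R_n(\vartheta_n)\cdots R_2(\vartheta_2)v^\circ,\qquad\vartheta_j=\theta\big((u_1-u_j)/\epsilon_j\big).
$$
Before the $j$-th rotation, the $j$-th entry is still $v_j^\circ$. So each rotation replaces the first entry $z_1$ by at least $z_1\cos\bar\theta-\delta v_1^\circ$. It follows that the first entry always stays above $\lambda v_1^\circ$, and then that $\hat v_j\geq v_j^\circ\cos\bar\theta$. We may therefore arrange that
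$$
v_i\geq\tfrac12\lambda v_i^\circ\qquad\mbox{on }K,\quad1\leq i\leq n.
$$

Consider the box $\{u_1=0,\ 0\leq u_j\leq\epsilon_j\}$. We may assume that it lies within $g^\circ$-distance $1$ of the origin. The angle $\vartheta_j$ equals $\bar\theta$ on the face $u_j=0$ and vanishes on the face $u_j=\epsilon_j$. By (\ref{eq:angles}), if $\delta$ and the error $v-\hat v$ are small, then $\phi_j(v)-\phi_j(v^*)$ has opposite signs on these two faces. The Poincar\'e--Miranda theorem gives a point $u^*$ of the box with $v(u^*)=v^*$.

Finally, the $g^\circ$-distance from $u^*$ to $\partial K$ is at least $2R/\lambda$, which implies $(ii)$.\qed

\subsection{Hyperbolic submanifolds}

We can now prove our main result.

\begin{theorem}\label{thm:hyp}
Let $f\colon U\subset\Hy^n(c)\to\Q^{n+p}(\tilde c)$, $c<\tilde c$, be an isometric immersion with flat normal bundle, and let $x\in U$. Then, for every $R>0$, there is an isometric immersion with flat normal bundle
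$$
\tilde f\colon B_R(x)\subset\Hy^n(c)\to\Q^{n+p}(\tilde c)
$$
that coincides with $f$ on a neighborhood of $x$. In particular, this holds for every isometric immersion $f\colon U\subset\Hy^n\to\R^{2n-1}$.
\end{theorem}

\proof Let $(V^*,h^*)$ be the solution associated to $f$, with $x$ as the origin, and set $\kappa'=|v^*(0)|^{-2}$. Consider (\ref{eq:sys}) for the same $c$, with $\kappa'$ in place of $\kappa$ and $p=n-1$. The substitutions
$$
v\mapsto\sqrt{\kappa'}\,v,\qquad u\mapsto\sqrt{|c|/\kappa'}\,u,\qquad h\mapsto\sqrt{\kappa'/|c|}\,h
$$
reduce it to the case of the previous subsection, and they multiply the metric by $|c|$. So Proposition \ref{prop:center}, followed by a translation, gives an entire solution $(V',h)$ of that system and a compact neighborhood $K$ of the origin with these properties: $v'(0)=v^*(0)$, the $v_i'$ are positive on $K$, and $\partial K$ is at distance at least $4R$ from the origin.

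The linear map $\iota$ defined by $\iota V_i'(0)=V_i^*(0)$ is an isometric embedding into $E$, and it preserves the coordinate $b^0$. Hence $(V,h)$, with $V=\iota V'$, is an entire solution of the original system. It has $v=v'$ and $V(0)=V^*(0)$.

We now insert the germ. Let $\zeta$ be a cutoff function supported in $[-1,1]$ and equal to $1$ near $0$. In a chart of $\mathcal V$ around $V(0)$, replace the Cauchy data $(V,\omega)$ on $[-\eta,\eta]$ by
$$
\zeta(t/\eta)\,(V^*,\omega^*)+\big(1-\zeta(t/\eta)\big)(V,\omega).
$$
Let $(V^\eta,h^\eta)$ be the entire solution given by Theorem \ref{thm:cauchy}. By uniqueness, it coincides with $(V^*,h^*)$ near the origin.

Since $V^*-V=O(t)$, the derivative $\dot V^\eta$ is bounded independently of $\eta$. So $y^\eta$ is uniformly bounded on compact parts of the line, and it equals $y$ there for $|t|>\eta$. By Proposition \ref{prop:apriori} and Lemma \ref{le:stab}$(ii)$, $V^\eta\to V$ uniformly on $K$ as $\eta\to0$. Fix $\eta$ so small that $v_i^\eta\geq v_i/2$ on $K$.

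The metric $\sum_i(v_i^\eta)^2du_i^2$ has constant curvature $c$ on the interior of $K$, and $\partial K$ is at distance at least $2R$ from the origin. Thus its exponential map at the origin is defined on the ball of radius $R$. It gives a local isometry from $B_R(x)$ into the interior of $K$, which extends the principal coordinate chart of $f$ near $x$. The interior of $K$ is simply connected, so Proposition \ref{prop:basic} provides an isometric immersion of it. The composition of these two maps is congruent to $f$ near $x$. After an isometry of the ambient space, it is the required $\tilde f$.\qed

\begin{remark}{\em
The neighborhood on which $\tilde f=f$ depends on $R$, so Theorem \ref{thm:hyp} does not produce an immersion of the whole of $\Hy^n$. For $n=2$ and $p=1$, Hilbert's theorem shows that $R=\infty$ is impossible. For $n\geq3$, or in higher codimension, we do not know whether it can occur. The cases $c>\tilde c$ and $c=\tilde c<0$ are not treated here.}
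\end{remark}

\section{Examples}

We illustrate the results for isometric immersions of $\Hy^n$ into $\R^{2n-1}$. Here
$$
\|\alpha_f\|^2=\sum_iv_i^{-2}-n\geq n(n-1),
$$
with equality exactly when $v_i^2=1/n$ for all $i$. Germs with this property exist by Theorem \ref{thm:cauchy}. At the center of a ball of radius $R$ in the generalized pseudosphere, one has $\|\alpha_f\|^2\geq e^{2R}-1$. In contrast, by Theorem \ref{thm:hyp}, a ball of any radius can be immersed so that $\|\alpha_f\|^2$ takes at the center its least possible value $n(n-1)$. Hence the exponential growth found in \cite{dov} is not reflected in any estimate at the center of the ball.

The approximations in Theorem \ref{thm:dense} are elementary. Take for $V_1,\dots,V_n$ the standard basis of $E$, with $v_1=1$, and $h=0$. For $\mu>0$, set $\lambda_1=\sqrt{\mu+1}$ and $\lambda_j=\sqrt\mu$ for $j\geq2$. The solutions of $\mathcal R_\mu$ are
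$$
b=\sum_iB_iV_i,\qquad B_i=k_ie^{\lambda_iu_i}+l_ie^{-\lambda_iu_i},\qquad\gamma_i=\partial_iB_i,
$$
with constants $k_i,l_i$. A nonzero one is null exactly when $\sum_i\lambda_i^2k_il_i=0$. Inserting finitely many of them into (\ref{eq:cube}) gives solutions that are rational functions of exponentials. By Theorem \ref{thm:dense}, the corresponding submanifolds approximate, with all derivatives, every isometric immersion of an open subset of $\Hy^n$ into $\R^{2n-1}$ near any of its points. They also approximate the immersions constructed in Theorem \ref{thm:hyp} on the whole of $B_R(x)$.

\end{document}
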